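\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\Lp}{\mathscr{L}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
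\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Stark-Heegner points and Selmer groups of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with multiplicative reduction at a prime $p$ which is inert in a real quadratic field $K$, and let $\psi$ be a non-quadratic ring class character of $K$. Under an auxiliary non-vanishing hypothesis, Darmon and Rotger showed that the $\psi$-part of the pro-$p$ Selmer group of $E$ is non-zero whenever a certain Frobenius component of the Stark-Heegner point attached to $\psi$ is non-zero. This note proves that the Selmer group then has dimension exactly one, as in Kolyvagin's theorem, and that the auxiliary hypothesis can be dropped. When $\psi$ has order four, it also proves that this component is an algebraic point, which is non-trivial precisely when $L'(E/K,\psi,1)\neq 0$.

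\medskip\noindent
{\bf\em R\'esum\'e}. --- On \'etablit un analogue du th\'eor\`eme de Kolyvagin pour les points de Stark-Heegner. Pour un caract\`ere d'ordre quatre, on montre en outre que la composante consid\'er\'ee est un point alg\'ebrique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N=pM$, where $p$ is an odd prime not dividing $M$. Let $K$ be a real quadratic field, with discriminant $D$ and character $\chi_K$, such that
\begin{equation}\label{heeg}
\chi_K(p)=-1,\qquad \chi_K(q)=1\ \text{ for all primes } q\mid M.
\end{equation}
For $c$ prime to $DN$, let $G_c=\Gal(H/K)$ be the narrow ring class group of conductor $c$, and let $\psi$ be a primitive character of $G_c$. The function $L(E/K,\psi,s)$ has sign $-1$, so one expects the $\psi$-part of $E(H)$ to have odd rank.

Fix embeddings of $\bar\Q$ into $\C$ and $\C_p$. They determine a prime $\fp$ of $H$ above $p$, with $H_\fp=K_p$. Fix a Frobenius element $\sigma\in G_{\Q_p}$, and put $\alpha=a_p(E)=\pm1$. By $p$-adic integration, Darmon \cite{Da} attached to each $\fa\in G_c$ a local point $P(\fa)\in E(K_p)\otimes\Q$, and made the following prediction.

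\medskip\noindent
{\bf Stark-Heegner Conjecture}. {\em The points $P(\fa)$ come from $E(H)\otimes\Q$ and obey Shimura reciprocity. The sum $\sum_\fa\psi^{-1}(\fa)P(\fa)$ vanishes exactly when $L'(E/K,\psi,1)$ does.}

\medskip
Like the earlier results recalled below, ours concern the component
$$
P_\psi^\alpha:=\sum_{\fa\in G_c}\psi^{-1}(\fa)R(\fa),\qquad R(\fa):=P(\fa)+\alpha\,\sigma P(\fa),
$$
which is denoted $P^\alpha_{\psi,\fp}$ in \cite{DRa}. When $\psi^2=1$ and $c$ is odd, $P_\psi^\alpha$ is a global point by \cite{BD09}, \cite{Mo21} and \cite{LMH}.

Let $L_p\subset\C_p$ be a sufficiently large finite extension of $\Q_p$, and let $\Sel_p(E/H)^\psi$ be the $\psi$-eigenspace of $H^1_\fin(H,V_p(E))\otimes L_p$. There is a localisation map
$$
\loc^\alpha:=(1+\alpha\sigma)\circ\res_\fp:\ \Sel_p(E/H)^\psi\longrightarrow (E(K_p)\hat\otimes L_p)^{\sigma=\alpha}.
$$
Its target is a line over $L_p$. Unless otherwise stated, we view $P_\psi^\alpha$ as an element of this line.

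\medskip\noindent
{\bf Theorem of Darmon and Rotger} (\cite[Theorem A]{DRa}). {\em Assume that $\psi^2\ne1$, that $E[p]$ is irreducible, and that $P_\xi^\alpha\neq0$ for some ring class character $\xi$ of conductor prime to $DN$ and of parity opposite to that of $\psi$. Then $P_\psi^\alpha$ lies in the image of $\loc^\alpha$. In particular $\dim\Sel_p(E/H)^\psi\geq1$ if $P_\psi^\alpha\neq0$.}

\medskip
This is a lower bound. For classical Heegner points, the theorem of Kolyvagin and its extension in \cite{BD90} give the matching upper bound. Our first result does the same for Stark-Heegner points. It makes no assumption about $\xi$.

\medskip\noindent
{\bf Theorem A.} {\em Assume that $\psi^2\neq1$ and that $E[p]$ is irreducible. If $P_\psi^\alpha\neq0$, then $\loc^\alpha$ is an isomorphism. Thus
$$
\dim_{L_p}\Sel_p(E/H)^\psi=1,
$$
and this group is generated by the unique class $\kappa_\psi$ with $\loc^\alpha(\kappa_\psi)=P_\psi^\alpha$. In particular, the $\psi$-part of $E(H)$ has rank at most one.}

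\medskip
Let $\Lp(\hf/K,\psi)$ be the $p$-adic $L$-function of \cite{BD09} attached to the Hida family $\hf$ through $E$. The inequality of \cite[Theorem B]{DRa} becomes an equality.

\medskip\noindent
{\bf Theorem B.} {\em Assume that $\psi^2\neq1$ and that $E[p]$ is irreducible. If $\Lp(\hf/K,\psi)$ has a simple zero in weight two, then $\dim_{L_p}\Sel_p(E/H)^\psi=1$.}

\medskip
For characters of order four we can replace Selmer classes by algebraic points, and the $p$-adic $L$-function by the complex one. No hypothesis on $E[p]$ or on a Tate-Shafarevich group is needed.

\medskip\noindent
{\bf Theorem C.} {\em Assume that $\psi$ has order four. There is a point $Q_\psi\in(E(H)\otimes\Q(i))^\psi$ such that
$$
P_\psi^\alpha=Q_\psi+\alpha\,\sigma Q_\psi\quad\text{in } E(K_p)\otimes_\Z\Q(i).
$$
Moreover, $P_\psi^\alpha\neq0$ if and only if $L'(E/K,\psi,1)\neq0$.}

\medskip
The idea behind Theorem A is the following. The Selmer class $x$ of \cite{DRa} is built from two theta series of $K$. By deforming them at an auxiliary prime $\ell$, we show that $x$ is, up to an Euler factor, a norm from a ring class extension ramified at $\ell$. Global reciprocity then forces a height pairing of $x$ with any $y\in\ker(\loc^\alpha)$ to vanish. This height is read off from the Frobenius at $\ell$ in a Heisenberg extension attached to $x$ and $y$. If $x$ and $y$ are linearly independent, it cannot vanish for all $\ell$.

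\medskip\noindent
{\bf Remark 1}. These results fall short of the Stark-Heegner Conjecture. Algebraicity and the link with $L'(E/K,\psi,1)$ are obtained only for characters of order four. Nothing is proved about the component on which $\sigma$ acts by $-\alpha$.

\medskip\noindent
{\bf Remark 2}. In \cite{DRa} the second condition of \eqref{heeg} is relaxed to $\chi_K(M)=1$. The proofs of Theorems A and B use \eqref{heeg} only to produce $\xi$. These theorems therefore also hold in the relaxed setting, under the non-vanishing hypothesis of \cite{DRa}.

\medskip\noindent
{\bf Remark 3}. For the curve $y^2+y=x^3-x$ and $K=\Q(\sqrt5)$, the computations of \cite[\S2]{DRa} show that the pro-$37$ Selmer rank is at least $3$ over the cubic ring class extensions of conductors $18$, $38$, $46$, $47$ and $54$. By Theorem A, the same data show that it equals $3$.

\medskip\noindent
{\bf History and connection with related work}. The diagonal classes and their local properties are due to Darmon and Rotger \cite{DRa}, \cite{DRb} and to Bertolini, Seveso and Venerucci \cite{BSVa}, \cite{BSVb}. The use of theta series with group ring coefficients goes back to Lei, Loeffler and Zerbes \cite{LLZ}. It was applied to diagonal classes over imaginary quadratic fields by Alonso, Castella and Rivero \cite{ACR} and by Castella and Do \cite{CD}, and \S\ref{sec:tame} adapts their calculation. For theta series of imaginary quadratic fields, Selmer groups are related to generalised Kato classes in \cite{CH}.

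The pairing of \S\ref{sec:height} is a form of the height of Mazur and Tate \cite{MT}, and it is classical that norms lie in its kernel. Our auxiliary primes have Euler factors of bounded valuation, like those of Kriz and Nordentoft \cite{KN} and unlike those of Kolyvagin.

Recent simultaneous non-vanishing theorems for quadratic twists (see \cite[\S9]{Notes}) bear on the existence of a quadratic $\xi$. There is no such $\xi$ when $M=1$ and $\psi$ is odd \cite[\S2]{DRa}, so we argue directly in \S\ref{sec:SH}.

Theorem C follows the strategy of Bertolini and Darmon \cite{BD09}, and rests on Mok's formula \cite{Mo11} for Heegner points over totally real fields.

\section{Stark-Heegner points}\label{sec:SH}

This section recalls the construction, following \cite{Da} and \cite[\S1]{BD09}, and shows that the auxiliary character $\xi$ always exists.

Let $f$ be the newform attached to $E$, and fix a sign $w$. Let $\Phi\{x,y\}$ be the real part (if $w=1$) or the imaginary part (if $w=-1$) of $2\pi i\int_x^yf(z)dz$, scaled to be integral. Then $\Phi\{-x,-y\}=w\,\Phi\{x,y\}$. Let $\Gamma\subset\SL_2(\Z[1/p])$ be the group of matrices which are upper triangular modulo $M$. There is a unique $\Gamma$-equivariant modular symbol $\mu\{x,y\}$, with values in the $\Z$-valued measures of total mass zero on $\PP_1(\Q_p)$, such that $\mu\{x,y\}(\Z_p)=\Phi\{x,y\}$.

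Let $\log$ be the branch of the $p$-adic logarithm which kills the Tate period of $E$. Through the Tate uniformisation it gives an isomorphism $\log_E:E(K_p)\otimes\Q\to K_p$ with
\begin{equation}\label{trace}
\log_E(P+\alpha\,\sigma P)=\Tr\log_EP,\qquad \Tr:=\Tr_{K_p/\Q_p}.
\end{equation}
By \cite[Proposition 1.5]{BD09} there is a unique modular symbol $I\{x,y\}$, with values in the functions on the $p$-adic upper half plane, such that $I\{\gamma x,\gamma y\}(\gamma\tau)=I\{x,y\}(\tau)$ for $\gamma\in\Gamma$ and
\begin{equation}\label{double}
I\{x,y\}(\tau')-I\{x,y\}(\tau)=\int_{\PP_1(\Q_p)}\log\Big(\frac{t-\tau'}{t-\tau}\Big)\,d\mu\{x,y\}(t).
\end{equation}

Fix $\delta$ with $\delta^2\equiv D\pmod{4M}$. A {\em Heegner form} of conductor $c$ is a primitive binary quadratic form $(A,B,C)$ of discriminant $Dc^2$ with $M\mid A$ and $B\equiv\delta c\pmod{2M}$. The $\Gamma_0(M)$-classes of these forms are in bijection with $G_c$. Given a Heegner form $Q_\fa=(A,B,C)$ in the class $\fa$, put
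\begin{equation}\label{automorph}
\tau_\fa=\frac{-B+c\sqrt D}{2A},\qquad
\gamma_\fa=\begin{pmatrix}r-Bs&-2Cs\\2As&r+Bs\end{pmatrix},
\end{equation}
where $r+sc\sqrt D>1$ generates the totally positive units of the order of conductor $c$. The Stark-Heegner point is defined by
$$
\log_EP(\fa)=I\{\infty,\gamma_\fa\infty\}(\tau_\fa).
$$
Replacing $\gamma_\fa$ by $\gamma_\fa^j$ multiplies the right-hand side by $j$.

The map $(A,B,C)\mapsto(-A,B,-C)$ is multiplication by the class $\fd\in G_c$ of complex conjugation. The {\em parity} of $\psi$ is $\psi(\fd)$, and $P_\psi^\alpha$ is always formed with $w=\psi(\fd)$.

\begin{lemma}\label{hecke}
We have $R(\fd\fa)=wR(\fa)$. If $q$ is a prime dividing $c$, the sum of the $R(\fa)$ over a fibre of $G_c\to G_{c/q}$ is a linear combination of points $R(\fb)$ of conductor dividing $c/q$.
\end{lemma}

\begin{proof}
By uniqueness, $I$ inherits from $\mu$ the relations $I\{-x,-y\}(-\tau)=wI\{x,y\}(\tau)$ and $T_qI=a_q(E)I$. The first relation gives the first claim. Evaluate the second at $(\tau_\fb,\gamma_\fb)$ for $\fb\in G_{c/q}$. As for Heegner points, the orbits of $\gamma_\fb$ on the $q+1$ Hecke neighbours of $\tau_\fb$ correspond to the classes of $G_c$ above $\fb$, together with at most two classes of conductor dividing $c/q$.
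\end{proof}

\begin{proposition}\label{nonvan}
For each sign $w$ there is a primitive ring class character $\xi$ of $K$, of parity $w$ and of conductor prime to $DN$, such that $P_\xi^\alpha\neq0$.
\end{proposition}

\begin{proof}
It suffices to find one non-zero $R(\fa)$ of conductor prime to $DN$. Indeed, take such a conductor $c$ minimal. By Fourier inversion, $\sum\xi^{-1}(\fa)\log_ER(\fa)\neq0$ for some character $\xi$ of $G_c$. By Lemma \ref{hecke}, this character is primitive and has parity $w$. So assume that all the $R(\fa)$ vanish.

\smallskip
{\em Step 1: a family of Heegner forms.} Choose a Heegner form $(A,B,C)$ of conductor $1$ with $|A|>4D$. This is possible because $\Gamma_0(M)$ can replace $A$ by $A+BMj+CM^2j^2$ for any $j\in\Z$. Then $2B/A\notin\Z$, since $A\mid 2B$ would give $A\mid4D$. Also $p\nmid A$, since $p$ is inert.

Let $u=r+s\sqrt D$ be a unit of norm one with $r,s$ positive integers. Let $\gamma$ be the corresponding matrix in \eqref{automorph}, and put $x_0=\gamma\infty$. Write $u^n=r_n+s_n\sqrt D$, and let $n$ run over the positive integers with $u^{n-1}\equiv1$ modulo $2As^2DN\,\Z[\sqrt D]$. Put
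$$
j_n=\frac{r_n-r}{As}\in2s\Z,\qquad B_n=B+Aj_n,\qquad C_n=C-\frac{(r-Bs)j_n}{2s}.
$$
Then
$$
\gamma_n:=\gamma\begin{pmatrix}1&j_n\\0&1\end{pmatrix}=\begin{pmatrix}r_n-B_ns&-2C_ns\\2As&r_n+B_ns\end{pmatrix}.
$$
Taking determinants shows that $(A,B_n,C_n)$ has discriminant $D(s_n/s)^2$, and $s_n/s\equiv1\pmod{2DN}$. After division by its content, this is a Heegner form of conductor prime to $DN$. The matrix $\gamma_n$ is a power of its automorph, and its root is $\tau_n=x_0-u^{-n}/2As$. Since $\gamma_n\infty=x_0$, our assumption gives
\begin{equation}\label{allzero}
\Tr I\{\infty,x_0\}(\tau_n)=0\quad\text{for all } n.
\end{equation}

\smallskip
{\em Step 2: a symmetry of $\mu\{\infty,x_0\}$.} Let $\beta(t)=-t-B/A$, and define
$$
\nu\{x,y\}(X)=\mu\{x,y\}(X)-\mu\{\beta x,\beta y\}(\beta X).
$$
This modular symbol is equivariant under $\Gamma'=\Gamma\cap\beta^{-1}\Gamma\beta$, which has finite index in $\Gamma$. We have $\beta\tau_n=\bar\tau_n+j_n$, so $\gamma\beta\tau_n=\gamma_n\bar\tau_n=\bar\tau_n$. We also have $\beta x_0=\gamma^{-1}\infty$. Hence
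$$
I\{\infty,x_0\}(\bar\tau_n)=-I\{\beta\infty,\beta x_0\}(\beta\tau_n).
$$
Subtract from \eqref{allzero} the case $n=1$, and apply \eqref{double}. As $\beta$ is affine, we get
$$
\int\log\Big(\frac{t-\tau_n}{t-\tau_1}\Big)\,d\nu\{\infty,x_0\}(t)=0.
$$
The $\tau_n$ are distinct and accumulate $p$-adically at $\tau_1$. So this integral, viewed as an analytic function of $\tau_n$, vanishes near $\tau_1$. Its derivative $\int(\tau-t)^{-1}d\nu\{\infty,x_0\}(t)$ is rigid analytic on the connected $p$-adic upper half plane, and therefore vanishes identically. Taking annular residues gives $\nu\{\infty,x_0\}=0$.

\smallskip
{\em Step 3: the contradiction.} The $\gamma'\in\Gamma'$ with $\nu\{\infty,\gamma'\infty\}=0$ form a subgroup $\Gamma''$. It contains the stabiliser of $\infty$. It also contains that of $x_0$, because $\gamma'x_0=x_0$ gives
$$
\nu\{\infty,\gamma'\infty\}=\nu\{\infty,x_0\}-\nu\{\gamma'\infty,\gamma'x_0\}=0 .
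$$
By Vaserstein's theorem \cite{Va}, \cite{Li}, the upper and lower unipotent matrices with off-diagonal entry in a non-zero ideal of $\Z[1/p]$ generate a subgroup of finite index in $\SL_2(\Z[1/p])$. Conjugating by the translation by $x_0$, we see that $\Gamma''$ has finite index in $\Gamma$.

Evaluate on $\Z_p=\beta\Z_p$. For $\gamma'\in\Gamma''$ we get $\Phi\{\infty,\gamma'\infty\}=w\,\Phi\{\infty,\gamma'\infty+B/A\}$. So the weight two cusp form $f(z)-wf(z+B/A)$ has, on a subgroup of finite index in $\SL_2(\Z)$, periods which are all real or all purely imaginary. It must therefore vanish. But its first Fourier coefficient is $1-we^{2\pi iB/A}\neq0$.
\end{proof}

\section{Setting the stage}\label{sec:stage}

In \S\S\ref{sec:stage}--\ref{sec:height} we assume that $\psi^2\neq1$, that $E[p]$ is irreducible, and that $P_\psi^\alpha\neq0$.

Let $O$ be the ring of integers of $L_p$. The module induced from a character of $G_K$ is given a basis $e,\sigma e$, where $G_K$ acts on $e$ through the character. Put
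$$
W=\Ind_K^\Q O(\psi),\qquad T=T_p(E)\otimes W,\qquad V=T\otimes\Q .
$$
Since $\psi$ is trivial on $G_{K_p}$, the $G_{\Q_p}$-module $W$ is the sum of the lines $W^\pm=O(e\pm\sigma e)$. For $x\in H^1(\Q,V)$ let $x_p^\pm\in H^1(\Q_p,V_p(E)\otimes W^\pm)$ be the components of $\res_px$. Shapiro's lemma identifies $H^1_\fin(\Q,V)$ with $\Sel_p(E/H)^\psi$, and the map $x\mapsto x_p^\alpha$ with $\loc^\alpha$. Recall from \cite[\S5]{DRa} that $H^1(\Q_v,V)=0$ for $v\neq p$.

By Proposition \ref{nonvan}, choose $\xi$ of parity opposite to that of $\psi$ with $P_\xi^\alpha\neq0$. As in \cite[\S5]{DRa}, there are finite order characters $\psi_1,\psi_2$ of $G_K$, of mixed signature and of conductor prime to $DN$, with
$$
\psi_1\psi_2=\psi,\qquad\psi_1\psi_2^\sigma=\xi .
$$
Let $g$ and $h$ be the associated newforms of weight one, of levels $M_g$ and $M_h$. Put $W_g=\Ind O(\psi_1)$ and $W_h=\Ind O(\psi_2)$, so that $W_g\otimes W_h=W\oplus\Ind O(\xi)$. The characters $\psi_i/\psi_i^\sigma$ are totally odd, so $W_g$ and $W_h$ are residually absolutely irreducible. The eigenvalues of $\sigma$ on them are $\pm\alpha_g$ and $\pm\alpha_h$, labelled so that $\alpha_g\alpha_h=\alpha$. We use the $p$-stabilisations with $U_p$-eigenvalues $\alpha_g$ and $\alpha_h$.

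For $n$ prime to $p$, let
$$
\HH(n)=\varprojlim_r T_p(J_1(np^r))^{\mathrm{ord}}\otimes O,
$$
with all correspondences acting covariantly. A map out of $\HH(n)$ has {\em weight $k$} if it turns the diamond operator $\langle d\rangle_p$ into $d^{k-2}$ for all $d\in\Z_p^\times$. The stabilised form $g$ gives a Hecke and Galois equivariant projection $\mathrm{pr}_g:\HH(M_g)\to W_g$ of weight one. A {\em test map} of level $n$ for $g$ is an $O$-linear combination of degeneracy maps $\HH(n)\to\HH(M_g)$, followed by $\mathrm{pr}_g$. Test maps for $h$ and $f$ are defined likewise, with targets $W_h$ and $T_p(E)\otimes O$.

The $\Lambda$-adic class of \cite{DRb} in tame level $n$ comes from cycles $Z_n[a_1,a_2,a_3]$ on $X_1(np^r)^3$, with $a_i\in(\Z/p^r\Z)^\times$. Such a cycle is the locus of triples
$$
\big((\mathcal E,P,P_1),\ (\mathcal E,P,P_2),\ (\mathcal E,P,P_3)\big).
$$
Here the elliptic curve $\mathcal E$ and the point $P$ of order $n$ are the same in the three factors. The points $P_i$ have order $p^r$, and their three Weil pairings are $\zeta_{p^r}^{a_1},\zeta_{p^r}^{a_2},\zeta_{p^r}^{a_3}$.

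After localisation at non-Eisenstein maximal ideals, the \'etale Abel-Jacobi map is defined integrally on all cycles and commutes with correspondences. The class is obtained from the images of these cycles by operations at $p$ only: ordinary projection, powers of $U_p$, averaging over the $a_i$, and passage to the limit in $r$.

Let $\phi_i:\HH(n)\to X_i$ be Galois equivariant maps of weights $2,1,1$ to $O$-lattices, which factor through such localisations. Specialising the $\Lambda$-adic class gives
$$
\kappa_n(\phi_1,\phi_2,\phi_3)\in H^1(\Q,X_1\otimes_OX_2\otimes_OX_3).
$$
This class is trilinear in the $\phi_i$, functorial in the $X_i$, and unramified outside $np$. Apart from this description, we use only the following result.

\begin{theorem}[Darmon, Rotger; Bertolini, Seveso, Venerucci]\label{input}
Let $n=\mathrm{lcm}(M,M_g,M_h)$. For test maps $\phi_f,\phi_g,\phi_h$ of level $n$, let $x\in H^1(\Q,T)$ be the projection of $\kappa_n(\phi_f,\phi_g,\phi_h)$.
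\begin{enumerate}
\item[(a)] For all test maps, $x_p^{-\alpha}$ lies in $H^1_\fin(\Q_p,V_p(E)\otimes W^{-\alpha})$. This does not require $P_\psi^\alpha$ or $P_\xi^\alpha$ to be non-zero.
\item[(b)] If $P_\psi^\alpha\neq0$ and $P_\xi^\alpha\neq0$, the test maps can be chosen so that $x\in H^1_\fin(\Q,V)$ and $x_p^\alpha\neq0$.
\end{enumerate}
\end{theorem}

Both parts are proved in \cite[\S7]{DRa}, using \cite{DRb}, \cite{BSVa} and \cite{BSVb}. Part (a) is the local condition (i) checked at the beginning of that section. Part (b) is the content of the three identities with which it ends. We fix $n$, the test maps and $x$ as in (b).

\section{Tame deformations of diagonal classes}\label{sec:tame}

The aim of this section is to lift $x$, up to an Euler factor, to many tamely ramified ring class extensions.

Let $S$ be a finite set of primes which contains those dividing $np$, and for which $\cO_K[1/S]$ is principal. Write $G_S$ for the Galois group of the maximal extension of $\Q$ unramified outside $S$ and $\infty$. Let $H_0\supset K$ be the field cut out by $W_g\oplus W_h$, and put
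$$
U=\cO_K[1/S]^\times,\qquad\Omega_m=H_0(\mu_{p^m},U^{1/p^m}).
$$
A prime $\ell\notin S$ is {\em admissible of level} $m\geq1$ if it splits completely in $\Omega_m$ and $\ell\not\equiv1\pmod{p^{m+1}}$. Fix such a prime, and put
$$
d_\ell=\ell+1-a_\ell(E),\qquad\Delta=(\Z/\ell\Z)^\times\otimes\Z_p\simeq\Z/p^m\Z .
$$
Write $[d]\in\Delta$ for the image of $d$.

Choose a prime $\fl$ of $K$ above $\ell$. For an ideal $\fa$ prime to $\fl$, let $\eta(\fa)\in\Delta$ be the image modulo $\fl$ of a generator of $\fa\,\cO_K[1/S]$. This is well defined because the elements of $U$ are $p^m$-th powers modulo $\fl$. Thus $\eta:G_K\to\Delta$ is a ray class character modulo $\fl$. It is totally ramified at $\fl$, it satisfies $\eta((d))=[d]$ for integers $d$, and it is {\em trivial on the decomposition groups above $S$}. Define
\begin{gather*}
\tilde W_g=\Ind O[\Delta](\psi_1\eta),\qquad
\tilde W_h=\Ind O[\Delta](\psi_2/\eta^\sigma),\\
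\tilde W=\Ind O[\Delta](\psi\eta/\eta^\sigma),\qquad
\tilde T=T_p(E)\otimes\tilde W .
\end{gather*}
Then $\tilde W$ is a direct summand of $\tilde W_g\otimes_{O[\Delta]}\tilde W_h$, and $\tilde T=T\otimes O[\Delta]$ as a $G_{\Q_p}$-module.

Let $\pi_1,\pi_2:\HH(n\ell)\to\HH(n)$ be the two degeneracy maps. The first forgets the point of order $\ell$, and the second divides by the subgroup it generates.

\begin{lemma}\label{lift}
There is a Galois equivariant map $\tilde\phi_g:\HH(n\ell)\to\tilde W_g$ of weight one with the following properties.
\begin{enumerate}
\item[(i)] It turns the diamond operator $\langle d\rangle_\ell$ into $[d]$.
\item[(ii)] Its composite with the augmentation is $\phi_g\circ(\pi_1-\pi_2)$.
\item[(iii)] Its composite with a non-trivial character $\rho$ of $\Delta$ is a test map for the theta series of $\psi_1\cdot\rho\eta$, stabilised with $U_p$-eigenvalue $\alpha_g$.
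\end{enumerate}
There is a similar map $\tilde\phi_h:\HH(n\ell)\to\tilde W_h$, which turns $\langle d\rangle_\ell$ into $[d]^{-1}$.
\end{lemma}

\begin{proof}
Degeneracy maps at primes other than $\ell$ commute with $\pi_1$, $\pi_2$ and $\langle d\rangle_\ell$. So we may replace $n$ by $M_g$ and $\phi_g$ by $\mathrm{pr}_g$.

Each character of $\Delta$ sends the series $\sum_{\fl\nmid\fa}\psi_1(\fa)\eta(\fa)q^{\mathrm N\fa}$ to a cuspidal eigenform of weight one and level $M_g\ell$. As $\eta((p))=1$, this form has a $p$-stabilisation with eigenvalue $\alpha_g$. We obtain a homomorphism from Hida's Hecke algebra $\mathbb T$ of tame level $M_g\ell$ to $O[\Delta]$, which sends $\langle d\rangle_\ell$ to $[d]$.

Let $\mathfrak m$ be the corresponding maximal ideal. Its residual representation is irreducible. It is also $p$-distinguished, since $\alpha_g\not\equiv-\alpha_g$. Hence $\HH(M_g\ell)_{\mathfrak m}$ is free of rank two over $\mathbb T_{\mathfrak m}$, by \cite[Theorem 2.1]{Wi} and \cite[Proposition 3.3.1]{EPW}. The module $\HH(M_g\ell)\otimes_{\mathbb T}O[\Delta]$ is therefore free of rank two. By the Eichler-Shimura relation it has the same trace as $\tilde W_g$, so it is isomorphic to $\tilde W_g$ by Carayol's theorem \cite{Ca}. Let $\varpi:\HH(M_g\ell)\to\tilde W_g$ be the resulting map.

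We have $\pi_1U_\ell=T_\ell\pi_1-\pi_2$ and $\pi_2U_\ell=\ell\langle\ell\rangle\pi_1$. Since $\ell$ splits completely in $H_0$, the operators $T_\ell$ and $\ell\langle\ell\rangle$ act on $W_g$ as $2$ and $1$. So $\mathrm{pr}_g\circ(\pi_1-\pi_2)$ is Hecke equivariant with $U_\ell$-eigenvalue $1$. Its eigenvalues are those obtained from the trivial character of $\Delta$. It therefore factors through the augmentation of $\varpi$. The induced endomorphism of $W_g$ is a scalar $t\in O$ by Schur's lemma, and we take $\tilde\phi_g=t\varpi$. The proof for $h$ is the same.
\end{proof}

\begin{lemma}\label{euler}
We have
$$
\kappa_{n\ell}\big(\phi_f\pi_1,\ \phi_g(\pi_1-\pi_2),\ \phi_h(\pi_1-\pi_2)\big)=(\ell-1)\Big(\ell-3+\frac{a_\ell(E)}{\ell}\Big)\,\kappa_n(\phi_f,\phi_g,\phi_h).
$$
\end{lemma}

\begin{proof}
Write $\pi_{ijk}=(\pi_i\times\pi_j\times\pi_k)_*$ and $\mathbf a=(a_1,a_2,a_3)$. Each subgroup of order $\ell$ has $\ell-1$ generators, so the moduli description gives
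\begin{align*}
\pi_{111}Z_{n\ell}[\mathbf a]&=(\ell-1)(\ell+1)\,Z_n[\mathbf a],\\
\pi_{121}Z_{n\ell}[\mathbf a]&=(\ell-1)(1,T_\ell,1)\,Z_n[\mathbf a],\\
\pi_{112}Z_{n\ell}[\mathbf a]&=(\ell-1)(1,1,T_\ell)\,Z_n[\mathbf a],\\
\pi_{122}Z_{n\ell}[\mathbf a]&=(\ell-1)(\langle\ell\rangle^{-1}T_\ell,1,1)\,Z_n[\ell\mathbf a].
\end{align*}
In the last line the cycle is parametrised by the quotient curve, on which the Weil pairings are raised to the power $\ell$. Write $\ell=d^2$ with $d\in1+p\Z_p$. Then $Z_n[\ell\mathbf a]=(\langle d\rangle_p,\langle d\rangle_p,\langle d\rangle_p)Z_n[\mathbf a]$, and this operator acts in weights $(2,1,1)$ as $\ell^{-1}$. The alternating sum of the four lines thus contributes $(\ell-1)\big((\ell+1)-2-2+a_\ell(E)/\ell\big)$.
\end{proof}

The torsion subgroup of $H^1(\Q,T)$ is a quotient of the finite group $H^0(\Q,V/T)$. From now on we replace $x$ by $t_0x$, where $t_0$ is the order of the latter group.

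\begin{proposition}\label{norm}
For every admissible $\ell$ of level $m$ there is a class $\tilde x\in H^1(G_{S\cup\{\ell\}},\tilde T)$ with the following properties.
\begin{enumerate}
\item[(a)] The augmentation of $\tilde x$ is $c_\ell\,x$, where $c_\ell\equiv d_\ell\pmod{p^m}$.
\item[(b)] Write $\res_p\tilde x=\sum_{s\in\Delta}x_s\otimes s$ with $x_s\in H^1(\Q_p,T)$. Then every $x_s^{-\alpha}$ lies in $H^1_\fin(\Q_p,V_p(E)\otimes W^{-\alpha})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=T_p(E)\otimes\tilde W_g\otimes_O\tilde W_h$, with $s\in\Delta$ acting as $1\otimes s\otimes s^{-1}$. The cycles $Z_{n\ell}[\mathbf a]$ are stable under the diagonal action of the $\langle d\rangle_\ell$. By Lemma \ref{lift}(i), the class
$$
\kappa'=\kappa_{n\ell}(\phi_f\pi_1,\tilde\phi_g,\tilde\phi_h)\in H^1(G_{S\cup\{\ell\}},X)
$$
is therefore fixed by $\Delta$. As $X$ is free over $O[\Delta]$, a generator $s$ of $\Delta$ gives an exact sequence
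$$
0\longrightarrow X_\Delta\xrightarrow{\ \mathrm N\ }X\xrightarrow{\ s-1\ }X\longrightarrow X_\Delta\longrightarrow0,
$$
where $\mathrm N$ is the norm and $X_\Delta=T_p(E)\otimes\tilde W_g\otimes_{O[\Delta]}\tilde W_h$. Since $H^0(\Q,X_\Delta)=0$, the $H^1$ of $(s-1)X$ injects into that of $X$. It follows that $\kappa'=\mathrm N\kappa''$ for a class $\kappa''$ with values in $X_\Delta$. The image of $\kappa'$ under $X\to X_\Delta$ is then $p^m\kappa''$.

Let $\tilde x$ be the projection to $\tilde T$ of $-t_0\frac{p^m}{\ell-1}\kappa''$. Note that $p^m/(\ell-1)$ is a $p$-adic unit. Lemmas \ref{lift}(ii) and \ref{euler} determine the augmentation of $\kappa''$ up to torsion, and $t_0$ kills this torsion. We obtain (a) with $c_\ell=3-\ell-a_\ell(E)/\ell$.

By Fourier inversion, it suffices to check (b) after applying each character $\rho$ of $\Delta$. For $\rho=1$ it follows from (a). For $\rho\neq1$, Lemma \ref{lift}(iii) shows that $\rho(\tilde x)$ is a multiple of a class as in Theorem \ref{input}, for the pair of ring class characters $\psi\cdot\rho(\eta/\eta^\sigma)$ and $\xi$. Part (a) of that theorem applies.
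\end{proof}

\section{A reciprocity law for tame heights}\label{sec:height}

Let $y\in H^1_\fin(\Q,V)$ be any class with $y_p^\alpha=0$. We will show that $x$ and $y$ are linearly dependent. After scaling, we may assume that $y$ lies in $H^1(G_S,T)$ and is trivial in $H^1(\Q_v,T)$ for all $v\in S\setminus\{p\}$. We fix cocycles representing $x$ and $y$, and denote them by the same letters.

Give $W$ the invariant symmetric form for which $e$ and $\sigma e$ are isotropic and pair to $1$. The lines $W^+$ and $W^-$ are orthogonal. Together with the Weil pairing, this form defines a perfect pairing $\langle\ ,\ \rangle:T\times T\to O(1)$. Let $J$ be the endomorphism of $T$ given by $Je=e$ and $J\sigma e=-\sigma e$. Then $\gamma J=\chi_K(\gamma)J\gamma$ for $\gamma\in G_\Q$. Hence
$$
[u,v]:=\langle Ju,v\rangle
$$
is a perfect equivariant pairing with values in $O(1)(\chi_K)$. We write $\cup$ and $\cup_J$ for the cup products attached to the two pairings.

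The class of $x\cup_Jy$ in $H^2(G_S,O(1)(\chi_K))$ is locally trivial. For $v\neq p$ this holds because $y$ is locally trivial. At $p$ it holds because $\chi_K(p)=-1$ forces $H^2(\Q_p,O(1)(\chi_K))=0$. Since $\cO_K[1/S]$ is principal, class field theory shows that the class is zero. Choose a continuous cochain $z$ on $G_S$ with $dz=x\cup_Jy$, that is,
\begin{equation}\label{dz}
z(\gamma\gamma')=z(\gamma)+\gamma z(\gamma')-[x(\gamma),\gamma y(\gamma')].
\end{equation}
Fix a basis of $\Z_p(1)$. On the open set of $\gamma\in G_S$ for which $\gamma-1$ is invertible on $V$, define the continuous function
$$
\Theta(\gamma)=z(\gamma)+\big[x(\gamma),\ \gamma(\gamma-1)^{-1}y(\gamma)\big]\in L_p .
$$

\begin{proposition}\label{recip}
Let $\ell$ be admissible of level $m$, and let $\varphi\in G_S$ be a Frobenius element at $\ell$. Then $d_\ell^2\,\Theta(\varphi)\in p^mO$.
\end{proposition}

\begin{proof}
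The element $\varphi$ acts trivially on $W$, and $\det(\varphi-1\mid T_p(E))=d_\ell\neq0$. After multiplying $y$ and $z$ by $d_\ell$, we may assume that $b=(\varphi-1)^{-1}y(\varphi)$ lies in $T$. We must then show that $d_\ell\,\Theta(\varphi)\in p^mO$.

Fix an isomorphism $\iota:\Delta\to\Z/p^m\Z$, and put $O_m=O/p^mO$. Map $O[\Delta]$ to $O_m[\epsilon]/(\epsilon^2)$ by $s\mapsto1+\iota(s)\epsilon$. Then $\tilde T$ becomes $(T/p^mT)[\epsilon]$, with $\gamma$ acting as $(1+\epsilon\lambda(\gamma)J)\gamma$. Here $\lambda$ is the cocycle with values in $O_m(\chi_K)$ given by
$$
\lambda(\gamma)=\lambda(\gamma\sigma)=\iota\big((\eta/\eta^\sigma)(\gamma)\big)\qquad(\gamma\in G_K).
$$
By Proposition \ref{norm}(a), the image of $\tilde x$ is represented by a cocycle of the form $d_\ell\,x+\epsilon x'$. The cocycle condition reads
$$
dx'(\gamma,\gamma')=-d_\ell\,\lambda(\gamma)\,J\gamma x(\gamma').
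$$
Thus $d(x'\cup y)=-d_\ell\,\lambda\cup(x\cup_Jy)=d_\ell\,d(\lambda\cup z)$, and
$$
\omega=x'\cup y-d_\ell\,\lambda\cup z
$$
is a $2$-cocycle on $G_{S\cup\{\ell\}}$ with values in $O_m(1)$. Its local invariants sum to zero. Those outside $S\cup\{\ell\}$ vanish, and we compute the others.

\smallskip
{\em At $v\in S\setminus\{p\}$.} On a decomposition group of $K$ above $v$ we have $\lambda=0$. There $x'$ is a cocycle and $y$ is a coboundary, so $\omega$ is a coboundary. As $p$ is odd, the invariant at $v$ is zero.

\smallskip
{\em At $p$.} The cochain $\lambda$ vanishes on $G_{\Q_p}$. The restriction of $x'$ is a cocycle whose class is $\sum_s\iota(s)x_s$ modulo $p^m$. Now $y_p^\alpha=0$, while $y_p^{-\alpha}$ and the $x_s^{-\alpha}$ lie in the isotropic subspace $H^1_\fin$, by Proposition \ref{norm}(b). So each $x_s\cup y$ vanishes in $H^2(\Q_p,O(1))=O$, and the invariant at $p$ is zero.

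\smallskip
{\em At $\ell$.} On the decomposition group we have $y=db$. Hence
$$
x'\cup y=dx'\cup b-d(x'\cup b)=-d_\ell\,\lambda\cup(x\cup_Jb)-d(x'\cup b).
$$
So $\omega$ is cohomologous to $-d_\ell\,\lambda\cup z_\ell$, where $z_\ell=z+x\cup_Jb$. This $z_\ell$ is an unramified cocycle with $z_\ell(\varphi)=\Theta(\varphi)$. The decomposition group acts trivially on $O_m(1)$, and $\lambda$ is a character of it which maps inertia onto $\Z/p^m\Z$. By local duality, the invariant at $\ell$ is a unit times $d_\ell\,\Theta(\varphi)$.

\smallskip
It follows that $d_\ell\,\Theta(\varphi)=0$ in $O_m$.
\end{proof}

\begin{proposition}\label{dependent}
The classes $x$ and $y$ are linearly dependent in $H^1(\Q,V)$.
\end{proposition}

\begin{proof}
Put $\Omega_\infty=\bigcup_m\Omega_m$. Let $\mathcal G$ be the set of $\gamma\in G_S$ which fix $\Omega_\infty$ and satisfy $\det(\gamma-1\mid T_p(E))\neq0$. The curve $E$ has a prime of multiplicative reduction, so it has no complex multiplication. By Serre \cite{Se}, the image of $G_\Q$ in $\mathrm{GL}_2(\Z_p)$ is open. As $\Gal(\Omega_\infty/H_0)$ is solvable, the image of $G_{\Omega_\infty}$ contains an open subgroup of $\SL_2(\Z_p)$. So $\mathcal G$ is not empty.

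\smallskip
{\em Step 1: $\Theta$ vanishes on $\mathcal G$.} Choose compatible $p$-power roots of a basis $u_1,\dots,u_d$ of $U/\{\pm1\}$. The action on these roots and on $\mu_{p^\infty}$ gives a homomorphism $G_{H_0}\to\Z_p(1)^d\rtimes\Z_p^\times$, whose image is open by Kummer theory. So for some $a\geq1$ there is an element $\gamma_0\in G_S$ which fixes $H_0$ and maps to $(0,1+p^a)$. Replacing $\gamma_0$ by its pro-$p$ component, we may assume that $\gamma_0^{p^j}\to1$.

Let $\gamma\in\mathcal G$. The element $\gamma\gamma_0^{p^j}$ fixes $\Omega_{a+j}$ but not $\mu_{p^{a+j+1}}$. By the Chebotarev density theorem, $\gamma$ is therefore a limit of Frobenius elements at admissible primes $\ell$ whose levels tend to infinity. Along this sequence $d_\ell$ tends to $\det(\gamma-1\mid T_p(E))\neq0$. Proposition \ref{recip} gives $\Theta(\gamma)=0$.

\smallskip
{\em Step 2: a commutator.} Put $\Omega=\Omega_\infty(E[p^\infty])$. The restrictions of $x$ and $y$ to $G_\Omega$ are homomorphisms. Take $\gamma\in\mathcal G$ and $\gamma_1,\gamma_2\in G_\Omega$. The elements $\gamma\gamma_1\gamma_2$ and $\gamma\gamma_2\gamma_1$ both lie in $\mathcal G$. They act in the same way on $V$, and each of $x$ and $y$ takes the same value on them. By Step 1, so does $z$. By \eqref{dz} we get $z(\gamma_1\gamma_2)=z(\gamma_2\gamma_1)$, and then
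\begin{equation}\label{sym}
[x(\gamma_1),y(\gamma_2)]=[x(\gamma_2),y(\gamma_1)]\qquad\text{for all }\gamma_1,\gamma_2\in G_\Omega .
\end{equation}

\smallskip
{\em Step 3: conclusion.} Restriction to $G_\Omega$ is injective on $H^1(\Q,V)$. To see this, let $\Omega'=H_0(E[p^\infty])$. A central element of $\Gal(\Omega'/\Q)$ acts on $V$ by a scalar other than $1$, so $H^1(\Gal(\Omega'/\Q),V)=0$. Moreover $G_K$ acts on the abelian group $\Gal(\Omega/\Omega')$ through the cyclotomic character, while $V$ has no $G_K$-stable line. So there is no non-zero equivariant homomorphism $\Gal(\Omega/\Omega')\to V$. Inflation-restriction gives the injectivity.

The $L_p$-span $Y\subset V\oplus V$ of the pairs $(x(\gamma_1),y(\gamma_1))$, for $\gamma_1\in G_\Omega$, is stable under $G_\Q$. By \eqref{sym}, we have $[u_1,v_2]=[u_2,v_1]$ for all $(u_1,v_1)$ and $(u_2,v_2)$ in $Y$. The pairing is non-degenerate, so $Y\neq V\oplus V$. Since $\psi^2\neq1$, the representation $V$ is absolutely irreducible. Hence $Y$ is killed by a map $(u,v)\mapsto c_1u+c_2v$ with $(c_1,c_2)\neq(0,0)$. The class $c_1x+c_2y$ vanishes on $G_\Omega$, so it is zero.
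\end{proof}

\section{Central values in a Hida family}\label{sec:four}

In this section $\psi$ has order four and parity $w$. Nothing is assumed about $E[p]$ or $P_\psi^\alpha$. We compute in two ways the $p$-adic limit of a ratio of central values.

The image of $V_\psi=\Ind_K^\Q\psi$ is dihedral of order eight, and $\sigma$ is a reflection in it. Let $F$ be the quadratic field fixed by the Klein four-subgroup which does not contain $\sigma$. Then $p$ is inert in $F$, and $F$ is real because complex conjugation is central. We have
$$
V_\psi=\Ind_F^\Q\chi
$$
for a quadratic character $\chi\neq\chi^\sigma$ of $G_F$, of signature $(w,w)$. Both $F$ and $\chi$ are unramified outside $Dc$, and $\chi(p\cO_F)=\chi(\sigma^2)=1$. The function $L(E/F,\chi,s)=L(E/K,\psi,s)$ has sign $-1$.

Consider the quadratic characters $\chi'$ of $F$ of signature $(w,w)$ which are unramified at the primes dividing $2DcN$, agree with $\chi$ at the primes dividing $M$, and satisfy $\chi'(p\cO_F)=-1$. For these $L(E/F,\chi',s)$ has sign $+1$. By the theorem of Friedberg and Hoffstein \cite{FH}, we may fix one with
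$$
L(E/F,\chi',1)\neq0 .
$$

\begin{lemma}\label{aux}
We have $\Ind_F^\Q\chi'=\Ind_{K'}^\Q\psi'$, where $K'$ is a real quadratic field and $\psi'$ is a ring class character of order four and parity $w$. All primes dividing $N$ split in $K'$, and $\psi'$ takes the values $\pm i$ at the primes above $p$. The conductor of $\psi'$ is prime to $N$ and to the discriminant of $K'$.
\end{lemma}

\begin{proof}
The image of $\Ind\chi'$ lies in the dihedral group of signed permutation matrices. The element $\sigma$ has square $\chi'(p\cO_F)=-1$, so it is a rotation of order four. At a prime ramified in $F$, inertia acts through a single reflection. So the image is the whole group. Let $K'$ be the field fixed by the rotations, which is the field cut out by the determinant. Then $\Ind\chi'$ is induced from a ring class character $\psi'$ of $K'$ of order four, and the claims at $p$ follow.

Complex conjugation acts as the scalar $w$, so $K'$ is real and $\psi'$ has parity $w$. At the primes dividing $M$, the representations $\Ind\chi'$ and $V_\psi$ are locally isomorphic. So these primes split in $K'$, and $\psi'$ is unramified there.

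Finally, every inertia group acts through a group of order at most two. This is clear at the primes dividing $2Dc$. At the other primes the image of inertia is cyclic and diagonal. Hence no prime is ramified both in $K'$ and for $\psi'$.
\end{proof}

Let $f_k$ be the newform underlying the weight $k$ member of $\hf$, and let $a_p(k)$ be the $U_p$-eigenvalue of that member. So $f_2=f$, and $f_k$ has level $M$ for $k>2$. Below, limits are taken along $k=2+2(p-1)p^j$ as $j\to\infty$. For a quadratic character $\nu$ of $F$, of conductor $\mathfrak c_\nu$, put
$$
\Lambda_k(\nu)=(D_F\,\mathrm N\mathfrak c_\nu)^{(k-1)/2}\,L(f_k/F,\nu,k/2).
$$
The integer $D_F\,\mathrm N\mathfrak c_\nu$ is the Artin conductor of $\Ind\nu$, so $\Lambda_k(\nu)$ depends only on $\Ind\nu$.

We use Popa's formula \cite{Po}, as extended to ramified characters in \cite[\S3]{LMH}; see also \cite{CST}.

\begin{theorem}\label{popa}
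Let $\phi$ be a newform of even weight $k$ on $\Gamma_0(M_0)$. Let $K_0$ be a real quadratic field of discriminant $D_0$ in which the primes dividing $M_0$ split. Let $\psi_0$ be a primitive ring class character of $K_0$, of conductor $c_0$ prime to $D_0M_0$. Then
$$
\Big|\sum_\fa\psi_0^{-1}(\fa)\int_\infty^{\gamma_\fa\infty}\!\phi(z)\,Q_\fa(z,1)^{\frac{k-2}2}dz\Big|^2=C_k\,(D_0c_0^2)^{\frac{k-1}2}L(\phi/K_0,\psi_0,k/2).
$$
Here the $Q_\fa$ are Heegner forms of level $M_0$, and $C_k>0$ depends only on $k$.
\end{theorem}

\begin{proposition}\label{limit1}
There are $\beta\in\Q(i)^\times$, $R\in E(K_p)\otimes\Q$ and $s\in\Q^\times$ such that $P_\psi^\alpha=\beta R$ in $E(K_p)\otimes_\Z\Q(i)$ and
$$
\lim\frac{\Lambda_k(\chi)}{(k-2)^2\,\Lambda_k(\chi')}=\Big(\frac{\log_ER}{2s}\Big)^2 .
$$
\end{proposition}

\begin{proof}
We recall three facts from \cite[\S2]{BD09} about the Greenberg-Stevens modular symbol $\tilde\mu$ of sign $w$. Its values are finite sums of measures on the primitive vectors of $\Z_p^2$, with coefficients analytic in $k$.
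\begin{itemize}
\item In weight two, $\tilde\mu$ pushes forward to $\mu$ on $\PP_1(\Q_p)$.
\item For $k>2$, on polynomials of degree $k-2$, $\tilde\mu$ is a scalar multiple of the modular symbol of sign $w$ attached to $f_k$. The latter is normalised to take values in the totally real field of coefficients of $f_k$.
\item We have $\log_EP(\fa)=\int\log(X-\tau_\fa Y)\,d\tilde\mu\{\infty,\gamma_\fa\infty\}(X,Y)$; see also \cite[\S2.4]{LMH}.
\end{itemize}

For a Heegner form $Q_\fa$ of level $M$ attached to $K$ or to $K'$, put
$$
c_k(\fa)=\int Q_\fa(X,Y)^{\frac{k-2}2}\,d\tilde\mu\{\infty,\gamma_\fa\infty\},\qquad\Sigma_k(\psi)=\sum_\fa\psi^{-1}(\fa)c_k(\fa),
$$
and define $\Sigma_k(\psi')$ likewise. Both characters have parity $w$, and $k\equiv2\pmod4$. So the sums in Theorem \ref{popa} involve only the part of sign $w$ of the modular symbol of $f_k$. That theorem gives
\begin{equation}\label{ratio}
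\frac{\Lambda_k(\chi)}{\Lambda_k(\chi')}=\frac{\Sigma_k(\psi)\,\Sigma_k(\bar\psi)}{\Sigma_k(\psi')\,\Sigma_k(\bar\psi')}
\end{equation}
whenever the denominator on the right is non-zero.

\smallskip
{\em The numerator.} Since $p$ is inert in $K$, the form $Q_\fa=A(X-\tau_\fa Y)(X-\bar\tau_\fa Y)$ takes unit values on primitive vectors. As $\mu$ has total mass zero, differentiation at $k=2$ and \eqref{trace} give, as in \cite[Theorem 4.1]{BD09},
\begin{equation}\label{deriv}
\lim\frac{c_k(\fa)}{k-2}=\frac12\log_ER(\fa).
\end{equation}

\smallskip
{\em The denominator.} Since $p$ splits in $K'$, a form $Q_\fa$ attached to $K'$ has two roots modulo $p$. Let $U_+,U_-\subset\PP_1(\Q_p)$ be their residue discs. The function $Q_\fa^{(k-2)/2}$ tends uniformly to the characteristic function of the complement of $U_+\cup U_-$. Therefore
$$
\lim c_k(\fa)=-\mu\{\infty,\gamma_\fa\infty\}(U_+)-\mu\{\infty,\gamma_\fa\infty\}(U_-)\in\Q .
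$$
Each disc is stable under $\gamma_\fa$, so each term is unchanged by $\Gamma_0(M)$-equivalence. Moving $U_\pm$ to $\PP_1(\Q_p)\setminus\Z_p$ turns $Q_\fa$ into a Heegner form $Q_\fa^\pm$ of level $N$, with automorph $\gamma_\fa^\pm$ say. The corresponding term becomes $\Phi\{\infty,\gamma_\fa^\pm\infty\}$. The middle coefficients of $Q_\fa^+$ and $Q_\fa^-$ are opposite modulo $p$, and we label the discs so that these residues do not depend on $\fa$. Thus
$$
\Sigma':=\lim\Sigma_k(\psi')=\Sigma_++\Sigma_-,\qquad\Sigma_\pm=\sum_\fa\psi'^{-1}(\fa)\,\Phi\{\infty,\gamma_\fa^\pm\infty\}.
$$
The Atkin-Lehner involution at $p$ exchanges the two families of forms. It multiplies their classes by a prime of $K'$ above $p$, and it acts on $\Phi$ by a sign. By Lemma \ref{aux}, we get $\Sigma_-=\pm i\,\Sigma_+$. Theorem \ref{popa} for $f$, together with $L(E/F,\chi',1)\neq0$, gives $\Sigma_+\neq0$. So $\Sigma'\in\Q(i)^\times$, and $\lim\Sigma_k(\bar\psi')$ is its complex conjugate.

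\smallskip
{\em Square classes.} The involution $(A,B,C)\mapsto(CM,B,A/M)$ of Heegner forms sends $\fa$ to $\fM\fa^{-1}$, where $\fM$ is the class of a fixed ideal of norm $M$. It is composed of the Atkin-Lehner involution at $M$, of $Q\mapsto-Q$, and of multiplication by $\fd$. Hence $c_k(\fM\fa^{-1})=\pm c_k(\fa)$, with a sign independent of $\fa$. By \eqref{deriv}, the same holds for the $R(\fa)$.

Let a bar denote conjugation on the factor $\Q(i)$. Then $\overline{P_\psi^\alpha}=\zeta P_\psi^\alpha$ with $\zeta=\pm\psi(\fM)$. As $\psi^2$ is the restriction to $G_K$ of the character $\chi_F$ of $F$, we have $\zeta^2=\chi_F(M)$. Choose $\beta\in\{1,i,1+i,1-i\}$ with $\bar\beta=\zeta\beta$. Then $P_\psi^\alpha=\beta R$ with $R\in E(K_p)\otimes\Q$. Moreover $\beta\bar\beta$ is $1$ if $\chi_F(M)=1$, and $2$ otherwise.

The same argument applies to $\psi'$, whose square is also a restriction of $\chi_F$. It gives $\Sigma'=\beta's$, with $s\in\Q^\times$ and $\beta'\bar\beta'=\beta\bar\beta$. The proposition now follows from \eqref{ratio} and \eqref{deriv}.
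\end{proof}

The second computation uses Heegner points on a Shimura curve over $F$. The following is the case we need of \cite[\S5.1 and Theorem 5.4]{Mo11}; see also \cite[\S2]{Mo21}. It applies because $p$ is inert in $F$, the twist of $E/F$ by $\chi$ has split multiplicative reduction at $p$ and sign $-1$, and $[F:\Q]$ is even.

\begin{theorem}[Mok]\label{mok}
For $\nu\in\{\chi,\chi'\}$ there is a $p$-adic analytic function $L_p(\nu,k)$ near $k=2$ whose values at the weights considered are
$$
L_p(\nu,k)=\lambda_F(k)\,\Big(1-\frac{\nu(p\cO_F)\,p^{k-2}}{a_p(k)^2}\Big)^{e_k}\,\frac{\Lambda_k(\nu)}{\Omega_{F,k}} .
$$
Here $e_2=1$ and $e_k=2$ for $k>2$. The periods $\lambda_F(k)\in\C_p$ and $\Omega_{F,k}\in\C^\times$ do not depend on $\nu$, and $\lambda_F(2)=1$.

The function $L_p(\chi,k)$ vanishes to order at least two at $k=2$. There are $t\in\Q^\times$ and a point $Q\in E(H)\otimes\Q$, on which $G_F$ acts through $\chi$, such that
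$$
\frac{d^2}{dk^2}L_p(\chi,k)_{|k=2}=t^2\,\frac{\Lambda_2(\chi')}{\Omega_{F,2}}\,(\Tr\log_EQ)^2 .
$$
Finally, $Q\neq0$ if and only if $L'(E/F,\chi,1)\neq0$.
\end{theorem}

In this statement the Gauss sum of $\nu$ has been evaluated as $w\,\mathrm N\mathfrak c_\nu^{1/2}$, and the factors independent of $\nu$ have been absorbed into $\Omega_{F,k}$. The Euler factors tend to $1$ along our sequence of weights, while $L_p(\chi',2)=2\Lambda_2(\chi')/\Omega_{F,2}\neq0$. Therefore
\begin{equation}\label{limit2}
\lim\frac{\Lambda_k(\chi)}{(k-2)^2\,\Lambda_k(\chi')}=\lim\frac{L_p(\chi,k)}{(k-2)^2L_p(\chi',k)}=\Big(\frac t2\,\log_E(Q+\alpha\,\sigma Q)\Big)^2 .
\end{equation}

\section{Main results}

\begin{proof}[Proof of Theorem A]
Proposition \ref{nonvan} and Theorem \ref{input}(b) provide a class $x\in H^1_\fin(\Q,V)$ with $x_p^\alpha\neq0$. The target of $\loc^\alpha$ is a line, so this map is surjective. Let $y$ lie in its kernel. By Proposition \ref{dependent}, $y$ is a multiple of $x$. Since $y_p^\alpha=0$ and $x_p^\alpha\neq0$, we get $y=0$. So $\loc^\alpha$ is an isomorphism. The bound on the rank follows from the injectivity of the Kummer map.
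\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite[Theorem 4.1]{DRa}, which goes back to \cite{BD09} and \cite{LMH}, the derivative of $\Lp(\hf/K,\psi)$ in weight two is $\frac12\log_EP_\psi^\alpha$. So $P_\psi^\alpha\neq0$, and Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Compare Proposition \ref{limit1} with \eqref{limit2}. Since $\log_E$ is injective on $E(K_p)\otimes\Q$, we get $R=\pm st\,(Q+\alpha\,\sigma Q)$. Hence
$$
P_\psi^\alpha=\pm\beta st\,(Q+\alpha\,\sigma Q),\qquad\beta st\in\Q(i)^\times .
$$
If $L'(E/K,\psi,1)=0$, then $Q=0$. So $P_\psi^\alpha=0$, and we take $Q_\psi=0$.

Otherwise $Q\neq0$. The group $G_F$ acts on $Q$ and $\sigma Q$ through the distinct characters $\chi$ and $\chi^\sigma$. So these two points are linearly independent, and $P_\psi^\alpha\neq0$. They span a copy of $V_\psi$ in $E(H)\otimes\Q(i)$. The operator $1+\alpha\sigma$ maps the $\psi$-line of this copy onto the line spanned by $Q+\alpha\,\sigma Q$. We take for $Q_\psi$ the preimage of $\pm\beta st\,(Q+\alpha\,\sigma Q)$.
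\end{proof}

\end{document}
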